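\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{acknowledgment}[prop]{Acknowledgment}

\def\p{\partial}
\def\Ric{{\rm Ric}}
\def\Rm{{\rm Rm}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Direct Proof of Scalar Curvature Blow-up\\ for K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z. Zhang's theorem that scalar curvature is unbounded at a finite time singularity of K\"ahler-Ricci flow on a closed manifold. It applies the maximum principle once, bounds the metric from one side only, and yields a sharp lower bound for the rate of blow-up. We also shorten the proof of Zhang's upper bound.
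\end{abstract}

\section{Introduction}

Let $(X,\omega_0)$ be a closed K\"ahler manifold of complex dimension $n$, and let $\omega=\omega(t)$, $t\in[0,T)$, be the maximal solution of
\begin{equation}
\label{krf}
\frac{\p\omega}{\p t}=-\Ric(\omega),\qquad \omega(0)=\omega_0 .
\end{equation}
Its scalar curvature $R$ is the trace of $\Ric=\Ric(\omega)$ with respect to $\omega$. This note reproves the two theorems of Z. Zhang \cite{zhang}. The first is the main one, and we obtain it in a quantitative form.

\begin{theorem}
\label{th:blow-up}
If $T<\infty$, then $\sup_{X\times[0,T)}R=+\infty$. More precisely, if $K>0$ is an upper bound for the bisectional curvature of $\omega_0$, then
\begin{equation}
\label{rate}
\max_{x\in X}\int_0^t\bigl(n+sR(x,s)\bigr)\,ds\geqslant\frac1K\log\frac{T}{T-t}
\qquad\text{for all } t\in[0,T).
\end{equation}
\end{theorem}

\begin{remark}
For Ricci flow on a general closed manifold, a finite time singularity forces the curvature tensor (Hamilton \cite{ham}) and even the Ricci tensor (Sesum \cite{sesum}) to be unbounded.
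\end{remark}

The second theorem needs an assumption on the limit of the classes $[\omega(t)]$,
$$\alpha_T=[\omega_0-T\,\Ric(\omega_0)].$$

\begin{theorem}
\label{th:control}
Let $T<\infty$. Suppose that $\alpha_T=[F^*\omega_Y]$, where $F:X\to Y$ is a holomorphic map to an analytic variety which is smooth near $F(X)$, and $\omega_Y$ is a K\"ahler metric near $F(X)$. Then there is a constant $C$ such that
$$R\leqslant\frac{C}{(T-t)^2}.$$
\end{theorem}

In \cite{zhang} the flow is written as $\p_s\widetilde\omega_s=-\Ric(\widetilde\omega_s)-\widetilde\omega_s$. Its solution is $\widetilde\omega_s=e^{-s}\omega(t)$ with $t=e^s-1$. When $T<\infty$, this substitution changes the scalar curvature and the time left before the singularity only by factors between $(1+T)^{-1}$ and $1+T$. So the statements above contain those of \cite{zhang}.

Zhang proves the blow-up by contradiction. He passes to a Monge-Amp\`ere equation, bounds the volume form, the potential and its time derivative, and shows that the metrics are uniformly equivalent. He then applies the Demailly-P\u aun characterization of the K\"ahler cone \cite{demailly-paun} and the existence theorem of \cite{tian-zhang}. The simplest proof we know of, in Song and Weinkove's notes \cite[Theorem 7.6]{song-weinkove}, reaches the uniform equivalence faster and replaces \cite{demailly-paun} by estimates for all derivatives of the metric.

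The proof in Section 2 keeps the existence theorem. It needs no Monge-Amp\`ere equation, lower bound for $R$, trace inequality, upper bound for the metric or further derivative estimate, and it does not use \cite{demailly-paun}. The integral $w$ in (\ref{rate}) satisfies $\omega(t)\geqslant e^{-Kw}\omega_0$, as one sees by testing a single tangent vector. On the other hand $\omega(t)-(1-t/T)\omega_0$ cannot be positive, because it represents a multiple of $\alpha_T$. These two facts give (\ref{rate}). To show that no work is hidden in the existence theorem, we also derive it from Hamilton's criterion in Section 4.

\begin{acknowledgment}
Several ideas are borrowed. Up to normalization, the functions $w$ and $v$ below are those of \cite{zhang}, where they are written in terms of the potential and combined with the parabolic Schwarz lemma of Song and Tian \cite{song-tian}. Pointwise bounds like (\ref{lower}), with unspecified constants, appear in \cite{collins-tosatti} and \cite{weak-limit}. Proving a Schwarz lemma through the largest eigenvalue in place of the trace is known in the elliptic setting; see Ni \cite{ni}. Adding the squared gradient of a Ricci potential to $R$ is a classical device; see for example \cite{chow-liao}. What this note contributes is the reduction of Theorem \ref{th:blow-up} to the two facts above, the resulting inequality (\ref{rate}), and the cancellation in (\ref{Q}), which replaces the separate gradient and Laplacian estimates of \cite{zhang}.
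\end{acknowledgment}

\section{Proof of Theorem \ref{th:blow-up}}

Write $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$, so that $\Ric=-\ddb\log\det g$. Traces, norms and covariant derivatives refer to $\omega(t)$ unless otherwise indicated, and
$$\tr\theta=g^{\bar ji}\theta_{i\bar j},\qquad \Delta=g^{\bar ji}\p_i\p_{\bar j},\qquad \Box=\p_t-\Delta .$$
The curvature bound in the theorem means that $\Rm^0(\eta,\bar\eta,\xi,\bar\xi)\leqslant K|\eta|_0^2|\xi|_0^2$ for all $(1,0)$-vectors $\xi,\eta$, where the index $0$ refers to $\omega_0$. We use the standard existence theorem of Tian and Zhang \cite{tian-zhang} in the following form.

\begin{prop}
\label{existence}
If $T<\infty$, then $\alpha_T$ contains no K\"ahler form.
\end{prop}

There are three steps.

\vspace{0.1in}
\noindent $\bullet$ {\bf The Barrier}
\vspace{0.1in}

Since $\p_t\log\det g=-R$, we have $\p_t\Ric=\ddb R$. Hence, for any constant $a$,
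\begin{equation}
\label{basic}
\p_t\bigl(\omega+(t-a)\Ric\bigr)=(t-a)\ddb R .
\end{equation}
Set
$$w(x,t)=\int_0^t\bigl(n+sR(x,s)\bigr)\,ds .$$
Integrating (\ref{basic}) with $a=0$ gives $\omega+t\,\Ric=\omega_0+\ddb w$. The trace of the left side is $n+tR=\p_tw$, and so
\begin{equation}
\label{barrier}
\Box w=\tr\omega_0,\qquad w(\cdot,0)=0 .
\end{equation}

\vspace{0.1in}
\noindent $\bullet$ {\bf Metric Lower Bound}
\vspace{0.1in}

We need two pointwise facts. First, fix $(x,t)$ and take holomorphic normal coordinates for $\omega(t)$ at $x$. At that point $g_{i\bar j}=\delta_{ij}$, $dg_{i\bar j}=0$ and $R_{i\bar j}=-\Delta g_{i\bar j}$, where $\Delta$ acts on each component as a function. So the flow equation reads
\begin{equation}
\label{normal}
\Box g_{i\bar j}=0\qquad\text{at }(x,t).
\end{equation}
Second, for $\theta=\omega_0$ and every local holomorphic vector field $\xi$,
\begin{equation}
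\label{curv}
\ddb\log|\xi|^2_\theta\geqslant-K\theta\qquad\text{wherever }|\xi|_\theta\neq0 .
\end{equation}
Indeed, a nonvanishing holomorphic section $\xi$ of any Hermitian holomorphic vector bundle with curvature $\Theta$ satisfies
\begin{equation}
\label{section}
(\p\bar\p\log|\xi|^2)(\eta,\bar\eta)=-\frac{\Theta(\eta,\bar\eta,\xi,\bar\xi)}{|\xi|^2}
+\frac{|\nabla_\eta\xi|^2|\xi|^2-|(\nabla_\eta\xi,\xi)|^2}{|\xi|^4},
\end{equation}
and the last term is nonnegative.

The next lemma allows a general $\theta$ because it is used again in Section 3.

\begin{lemma}
\label{compare}
Let $\theta\geqslant0$ be a smooth $(1,1)$-form on $X$ satisfying (\ref{curv}), and let $v$ be a smooth function on $X\times[0,T)$ with $\Box v=\tr\theta$. If $\theta\leqslant e^{Kv}\omega$ at $t=0$, then the same holds for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
Otherwise, for some $\epsilon>0$ and $t_1<T$, the continuous function
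$$e^{-Kv-\epsilon t}\,|\xi|^2_\theta\big/|\xi|^2_{\omega(t)}$$
on the compact space $\mathbb P(T^{1,0}X)\times[0,t_1]$ has maximum greater than $1$. It is attained at some $(x,[\xi],t)$ with $t>0$. Choose normal coordinates for $\omega(t)$ at $x$ with $\p_1$ parallel to $\xi$ at $x$. Then
$$f=\log\theta_{1\bar1}-\log g_{1\bar1}-Kv-\epsilon t$$
has a local maximum in $X\times[0,t_1]$ at $(x,t)$, so $\Box f\geqslant0$ there. At the same point, $\Box\log\theta_{1\bar1}\leqslant K\tr\theta$ by (\ref{curv}), and $\Box\log g_{1\bar1}=0$ by (\ref{normal}) and $dg_{1\bar1}=0$. Thus $\Box f\leqslant-\epsilon$, a contradiction.
\end{proof}

By (\ref{barrier}) the lemma applies to $\theta=\omega_0$ and $v=w$. Therefore
\begin{equation}
\label{lower}
\omega(t)\geqslant e^{-Kw}\omega_0\qquad\text{on }X\times[0,T).
\end{equation}

\vspace{0.1in}
\noindent $\bullet$ {\bf Conclusion}
\vspace{0.1in}

Let $0<t<T<\infty$. Since $[\omega(t)]=[\omega_0-t\,\Ric(\omega_0)]$, the closed form
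$$\omega(t)-\Bigl(1-\frac tT\Bigr)\omega_0$$
represents $\frac tT\alpha_T$. By Proposition \ref{existence} it fails to be positive definite at some point $x$. By (\ref{lower}) this forces $e^{-Kw(x,t)}\leqslant1-t/T$, which is (\ref{rate}). The right side of (\ref{rate}) tends to $+\infty$ as $t\to T$, so $R$ is not bounded above. This proves Theorem \ref{th:blow-up}.

\section{Proof of Theorem \ref{th:control}}

From now on $C$ and $c$ denote positive constants independent of $(x,t)$. Put $\theta=F^*\omega_Y$, $\varphi=\tr\theta$ and $\tau=T-t$. In this section $K>0$ is an upper bound for the bisectional curvature of $\omega_Y$ on the compact set $F(X)$. Applying (\ref{section}) to the holomorphic section $dF(\xi)$ of $F^*T^{1,0}Y$ shows that $\theta$ satisfies (\ref{curv}). There are again three steps.

\vspace{0.1in}
\noindent $\bullet$ {\bf Bounds for the Barrier and the Trace}
\vspace{0.1in}

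By the $\p\bar\p$-lemma, $\omega_0-T\,\Ric(\omega_0)=\theta+\ddb v_0$ for a smooth real function $v_0$. After adding a constant, we may assume $v_0\geqslant0$ and $\theta\leqslant e^{Kv_0}\omega_0$. Set
$$v=v_0+\int_0^t\bigl(n-(T-s)R(\cdot,s)\bigr)\,ds .$$
Integrating (\ref{basic}) with $a=T$, and then taking the trace, we get
\begin{equation}
\label{v}
\omega-\tau\Ric=\theta+\ddb v,\qquad \Box v=\varphi\geqslant0 .
\end{equation}
So $v\geqslant0$ by the maximum principle. From $\p_t\Ric=\ddb R$ we also have $\Box R=|\Ric|^2$. Hence $R\geqslant-C$, and the definition of $v$ gives $v\leqslant C$. Together with Lemma \ref{compare}, this yields
\begin{equation}
\label{bounds}
0\leqslant v\leqslant C,\qquad \theta\leqslant C\omega,\qquad 0\leqslant\varphi\leqslant C .
\end{equation}

\vspace{0.1in}
\noindent $\bullet$ {\bf Two Bochner Inequalities}
\vspace{0.1in}

Work at the center of normal coordinates. By (\ref{normal}) and $dg=0$ we have $\Box g^{\bar ji}=0$. Also $\Delta\theta_{i\bar i}\geqslant-K\varphi\,\theta_{i\bar i}$ for each $i$. This follows from (\ref{curv}) if $\theta_{i\bar i}>0$, and otherwise $\theta_{i\bar i}$ is at a minimum. Hence
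\begin{equation}
\label{trace}
\Box\varphi=-\sum_i\Delta\theta_{i\bar i}\leqslant K\varphi^2 .
\end{equation}

Next let $L=\p_t-g^{\bar lm}\nabla_m\nabla_{\bar l}$. For a time dependent tensor $\sigma$ with no barred indices, the Bochner formula along (\ref{krf}) is
\begin{equation}
\label{bochner}
\Box|\sigma|^2=-|\nabla\sigma|^2-|\bar\nabla\sigma|^2+2\,{\rm Re}(L\sigma,\sigma).
\end{equation}
No curvature appears, since for each index the Ricci term from commuting $\nabla_m$ with $\nabla_{\bar l}$ cancels the one from $\p_tg$. For $\sigma=\p v$ we have $L\sigma=\p\,\Box v=\p\varphi$, so
\begin{equation}
\label{gradient}
\Box|\p v|^2\leqslant-|\p\bar\p v|^2+2\,{\rm Re}(\p\varphi,\p v).
\end{equation}

\vspace{0.1in}
\noindent $\bullet$ {\bf The Cancellation}
\vspace{0.1in}

By (\ref{v}) and $|\theta|\leqslant\varphi$,
$$\Box(\tau^2R)=\tau^2|\Ric|^2-2\tau R=|\omega-\tau\Ric|^2-n\leqslant2\varphi^2+2|\p\bar\p v|^2 .$$
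By (\ref{v}), (\ref{trace}) and $v\geqslant0$,
$$\Box(\varphi v)\leqslant(1+Kv)\varphi^2-2\,{\rm Re}(\p\varphi,\p v).$$
The two terms on the right of (\ref{gradient}) cancel the derivative terms in these two inequalities, leaving
\begin{equation}
\label{Q}
\Box\bigl(\tau^2R+2|\p v|^2+2\varphi v\bigr)\leqslant(4+2Kv)\varphi^2\leqslant C .
\end{equation}
As $T<\infty$, the maximum principle bounds the function in parentheses from above. Its last two terms are nonnegative, so $\tau^2R\leqslant C$. This proves Theorem \ref{th:control}.

\section{Further Remarks}

We first show how to avoid quoting Proposition \ref{existence}. We use instead two general facts on Ricci flow from \cite{ham}: $|\Rm|$ is unbounded if $T<\infty$, and the evolution equation of curvature gives
\begin{equation}
\label{hamilton}
\Box|\Rm|^2\leqslant-|\nabla\Rm|^2-|\bar\nabla\Rm|^2+C|\Rm|^3 .
\end{equation}
The following statement is well known. Its proof merges Calabi's third order estimate, in the form due to Phong, Sesum and Sturm \cite{pss}, with the usual curvature estimate; compare \cite[Section 2]{song-weinkove}.

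\begin{prop}
\label{extension}
If $T<\infty$, there is no $c>0$ with $\omega(t)\geqslant c\,\omega_0$ on $X\times[0,T)$.
\end{prop}

\begin{proof}
Suppose there is. Since $\p_t\log\det g=-R\leqslant C$, the metrics $\omega(t)$ are uniformly equivalent to $\omega_0$. Let $\Psi=\Gamma-\Gamma^0$ be the difference of the connections. At the center of normal coordinates for $\omega(t)$ we have $\nabla^0_k\p_i=-\Psi^j_{ki}\p_j$, so the equality in (\ref{trace}), for $\theta=\omega_0$, gives
$$\Box\tr\omega_0=\sum_{i,k}\bigl(R^0_{k\bar ki\bar i}-|\nabla^0_k\p_i|_0^2\bigr)\leqslant C-c|\Psi|^2 .$$
By the definition of curvature, the flow equation and the Bianchi identity,
$$\nabla_{\bar l}\Psi^k_{ij}=R^0_{i\bar lj}{}^k-R_{i\bar lj}{}^k,\qquad
\p_t\Psi^k_{ij}=-\nabla_iR_j{}^k=-g^{\bar lm}\nabla_mR_{i\bar lj}{}^k .$$
Thus $L\Psi^k_{ij}=-g^{\bar lm}\nabla_mR^0_{i\bar lj}{}^k$, and $|L\Psi|\leqslant C(1+|\Psi|)$ because $\nabla$ and $\nabla^0$ differ by $\Psi$. By (\ref{bochner}),
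$$\Box|\Psi|^2\leqslant C+C|\Psi|^2-\tfrac12|\Rm|^2 .$$
Finally, (\ref{hamilton}) and $\bigl|\p|\Rm|^2\bigr|^2\leqslant2|\Rm|^2(|\nabla\Rm|^2+|\bar\nabla\Rm|^2)$ give
$$\Box\sqrt{1+|\Rm|^2}\leqslant C|\Rm|^2 .$$
Choosing first $A$ and then $B$ large, we obtain
$$\Box\Bigl(\sqrt{1+|\Rm|^2}+A|\Psi|^2+B\tr\omega_0\Bigr)\leqslant C .$$
So $|\Rm|$ is bounded on $X\times[0,T)$, which contradicts $T<\infty$.
\end{proof}

An upper bound for $R$ would give one for $w$, so (\ref{lower}) and Proposition \ref{extension} already prove that $\sup R=+\infty$, with no mention of cohomology. Proposition \ref{existence} follows as well. If $\alpha_T$ contained a K\"ahler form $\theta$, then the first step of Section 3, with $F$ the identity, would give $\theta\leqslant C\omega$, contrary to Proposition \ref{extension}. Neither that step nor Lemma \ref{compare} uses Proposition \ref{existence}.

We end with two comments on the rates.

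\begin{itemize}

\item If $R\leqslant b/(T-t)$ for $t$ near $T$, with $b>0$, then $w\leqslant C+bT\log\frac{1}{T-t}$. So (\ref{rate}) implies
$$\limsup_{t\to T}\ (T-t)\max_XR(\cdot,t)\geqslant\frac1{KT}.$$
On $\mathbb{CP}^1$ with $\Ric(\omega_0)=\omega_0$ one has $K=T=1$, $\omega(t)=(1-t)\omega_0$ and $w=-\log(1-t)$. There this inequality, (\ref{rate}) and (\ref{lower}) are all equalities.

\item The exponent in Theorem \ref{th:control} is not optimal. A recent preprint of Jian and Song \cite{jian-song} obtains $R\leqslant C/(T-t)$ at every finite time singularity, using the transcendental base-point-free theorem and Bamler's compactness theory. The previous comment shows that, for every such singularity, their bound cannot be improved to $o\bigl((T-t)^{-1}\bigr)$.

\end{itemize}

\end{document}
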